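\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\PolSat}{\textsc{PolSat}}
\newcommand{\PolEqv}{\textsc{PolEqv}}
\newcommand{\TermEqv}{\textsc{TermEqv}}
\newcommand{\coPolEqv}{\textsc{coPolEqv}}
\newcommand{\coTermEqv}{\textsc{coTermEqv}}
\newcommand{\coEqv}{\textsc{coEqv}}
\newcommand{\Count}{\textsc{Count}}

\title[Equations and identities over solvable groups]{On the complexity of
equations and identities over finite solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

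\begin{abstract}
Aichinger and Gr\"unbacher showed that polynomial satisfiability over $S_4$,
polynomial nonequivalence over $S_4$, and nonequivalence of
$\CC[2,3,2]$-circuits are polytime-equivalent. We extend this theorem to a
class of solvable groups that yields $\CC[p_1,\ldots,p_h]$-circuits for every
sequence of primes with distinct neighbours, and we prove an analogue for all
critical solvable groups that are not nilpotent. In both cases we add a
further equivalent problem, the checking of identities \emph{without
constants}. For that problem we obtain an equivalent counting problem for
every finite solvable group that is not nilpotent. As an application, a
polynomial time algorithm for solving equations or for checking identities
over $S_4$, or over any solvable group of Fitting length at least three, would
imply $\mathrm{FPT}=\mathrm{W}[1]$. This conclusion does not depend on the
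Exponential Time Hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a fixed finite group and $X$ a set of variables. A \emph{word} over
$G$ is a string over $G\cup X\cup X^{-1}$, and a \emph{term} is a word without
constants. The problem $\PolSat(G)$ asks whether a given word takes the value
$1$ under some assignment, and $\PolEqv(G)$ asks whether it does so under every
assignment. The restriction of $\PolEqv(G)$ to terms is $\TermEqv(G)$; it asks
whether a term is a \emph{law} of $G$. The input size is the length of the
word, and the prefix \textsc{co} denotes the complementary problem.

For nilpotent groups, all three problems are in $\mathrm{P}$ \cite{GR,BL}. For
nonsolvable groups, the first is $\mathrm{NP}$-complete \cite{GR} and the other
two are $\mathrm{coNP}$-complete \cite{HLMS}. The smallest group of unknown
complexity is $S_4$. Aichinger and Gr\"unbacher \cite[Theorem~1.1]{AG} proved
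that $\PolSat(S_4)$, $\coPolEqv(S_4)$ and nonequivalence of
$\CC[2,3,2]$-circuits are \emph{polytime-equivalent}, that is, many-one
reducible to each other in polynomial time. They also obtained the equivalence
of the first two problems for affine groups over finite fields. Their
reductions compute in matrix rings, and the passage to circuits is specific to
$S_4$. Correspondences between whole classes of algebras and classes of
circuits are known from \cite{BST} and, more recently, \cite{KK}. They do not
determine the complexity of these problems for an individual group.

Lower bounds for solvable groups were found in \cite{IKK20,We} and completed in
\cite{IKKW}: if $G$ has Fitting length $h\ge3$, then $\PolSat(G)$ and
$\PolEqv(G)$ need time $2^{\Omega(\log^{h-1}\ell)}$ on words of length $\ell$
unless the Exponential Time Hypothesis (ETH) fails. The reductions of
\cite{AG,IKKW} use constants, and we know of no earlier hardness result for
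$\TermEqv(G)$ with $G$ solvable. Moreover, a recent preprint \cite{OAI} reports
that ETH is false. It is therefore natural to ask, as \cite{Mo} does for other
problems, what follows from $\mathrm{FPT}\ne\mathrm{W}[1]$.

We first describe the circuits. Let $p_1,\ldots,p_h$ be primes with
$p_i\ne p_{i+1}$, and let $\Mod_p:\Z_p\to\{0,1\}$ be the indicator function of
$0$. A \emph{form of level $h$} is an affine expression
$a_0+a_1x_1+\cdots+a_nx_n$ over $\Z_{p_h}$. For $i<h$, a \emph{form of level
$i$} is a sum
\[
 \Mod_{p_{i+1}}(S_1)+\cdots+\Mod_{p_{i+1}}(S_k),
\]
computed in $\Z_{p_i}$, where $k\ge0$ and the $S_j$ are forms of level $i+1$.
Since $\Mod_{p_{i+1}}(0)=1$, the forms of each level are closed under affine
combinations. A \emph{$\CC[p_1,\ldots,p_h]$-circuit} is an expression
$\Mod_{p_1}(S)$ with $S$ of level $1$. Its inputs range over $\Z_{p_h}$. For
$p_h=2$, these are the Boolean circuits of \cite{IKK22,AG}, written as
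formulas, which in constant depth changes the size only polynomially.

\begin{de}
A finite solvable group $G$ has \emph{type} $(p_1,\ldots,p_h)$ if its Fitting
length is $h$ and it has normal subgroups $1=N_0\le\cdots\le N_h=G$ such that
each $N_i/N_{i-1}$ is a $p_i$-group and $G/N_{h-1}$ is elementary abelian.
\end{de}

The groups $S_4$, $S_4\times A_4$ and $\operatorname{GL}_2(\FF_3)$ have type
$(2,3,2)$. The affine group of $\FF_3^2$, of order $432$, has type $(3,2,3,2)$.
Every sequence of primes with distinct neighbours is the type of an iterated
wreath product $\Z_{p_1}\wr(\Z_{p_2}\wr(\cdots\wr\Z_{p_h}))$.

\begin{thm}\label{thm:type}
Let $G$ be a group of type $(p_1,\ldots,p_h)$ with $h\ge2$. Then these four
problems are polytime-equivalent:
\begin{enumerate}
\item \emph{Polynomial satisfiability}, $\PolSat(G)$.
\item \emph{Polynomial nonequivalence}, $\coPolEqv(G)$.
\item \emph{Term nonequivalence}, $\coTermEqv(G)$.
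\item \emph{Circuit nonequivalence}, $\coEqv[p_1,\ldots,p_h]$: Given a
 $\CC[p_1,\ldots,p_h]$-circuit $\Mod_{p_1}(S)$, decide whether $S(b)\ne0$ for
 some input $b$.
\end{enumerate}
\end{thm}

For $G=S_4$, the equivalence of (1), (2) and (4) is the result of \cite{AG},
and (3) is new. It also follows that the conditional algorithms of
\cite[Theorem~1.2]{AG} apply to all three problems over every group of type
$(2,3,2)$.

Our next two theorems make no assumption on the primes. A \emph{section} of a
group is a quotient of a subgroup, and it is \emph{proper} if its order is
smaller. A finite group $K$ is \emph{critical} if some term is a law of all
proper sections of $K$ but not of $K$. Examples are the solvable primitive
groups, among them the solvable affine groups of \cite{AG}
(Lemma~\ref{lem:basis}). The Fitting subgroup $F(K)$ of a critical solvable
group has prime power order (Section~\ref{sec:count}). A \emph{test} over a
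group $H$ is a conjunction of at most $|H|$ equations $u=1$ with words $u$ over
$H$. We regard it as a function with values in $\{0,1\}$.

\begin{thm}\label{thm:critical}
Let $K$ be a critical solvable group that is not nilpotent, let $p$ be the
prime dividing $|F(K)|$, and let $H:=K/F(K)$. Then these four problems are
polytime-equivalent:
\begin{enumerate}
\item $\PolSat(K)$.
\item $\coPolEqv(K)$.
\item $\coTermEqv(K)$.
\item \emph{The counting problem} $\Count_p(H)$: Given tests $T_1,\ldots,T_k$
 over $H$, decide whether $T_1(b)+\cdots+T_k(b)\not\equiv0\pmod p$ for some
 assignment $b$.
\end{enumerate}
\end{thm}

A set $\mathcal B$ of sections of $G$ is a \emph{critical basis} of $G$ if the
laws of $G$ are the laws common to the members of $\mathcal B$, and if for each
$K\in\mathcal B$ some term $v_K$ fails in $K$ but is a law of all proper
sections of $K$ and of all other members. Every nontrivial finite group has a
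critical basis (Lemma~\ref{lem:basis}).

\begin{thm}\label{thm:all}
Let $G$ be any finite solvable group that is not nilpotent. Let
$K_1,\ldots,K_r$ be the nonnilpotent members of a critical basis of $G$, and
let $q_j$ be the prime dividing $|F(K_j)|$. Then $\coTermEqv(G)$ is
polytime-equivalent to the following problem: Given an instance of
$\Count_{q_j}(K_j/F(K_j))$ for each $j$, decide whether at least one of them is
positive. In particular, $\TermEqv(G)\in\mathrm P$ if and only if
$\PolSat(K_j)\in\mathrm P$ for all $j$.
\end{thm}

These reductions give the following lower bounds.

\begin{thm}\label{thm:hard}
Let $G$ be a finite solvable group of Fitting length $h\ge3$, and let $\Pi$ be
one of $\PolSat(G)$, $\coPolEqv(G)$ and $\coTermEqv(G)$.
\begin{enumerate}
\item The $k$-clique problem for graphs with $n$ vertices reduces to $\Pi$ in
 time $2^{O(k^{2/(h-2)})}n^{O(1)}$. Hence $\Pi\in\mathrm P$ implies
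 $\mathrm{FPT}=\mathrm{W}[1]$.
\item $3$-\textsc{Sat} with $m$ clauses reduces to $\Pi$ in time
 $2^{O(m^{1/(h-1)})}$.
\end{enumerate}
\end{thm}

For words with constants, the bound in (2) is essentially that of \cite{IKKW}.
To our knowledge, (1) is new for all three problems, already for $S_4$. We do
not obtain an unconditional algorithm for $\PolSat(S_4)$. For groups that are
neither critical nor of some type, we determine the complexity of $\TermEqv$
only.

Section~\ref{sec:upper} reduces the group problems to the counting problem and
to circuits. The converse reductions, in Sections~\ref{sec:count}
and~\ref{sec:circuits}, rest on Proposition~\ref{pro:switch}, which is the main
new step. It provides terms that switch a group element on and off, and it
controls their values when the constants are replaced by \emph{arbitrary} group
elements. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:clique}.

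Several of our tools are known. Lemmas~\ref{lem:forms} and~\ref{lem:prefix}
belong to the standard translation of groups into modular circuits
\cite{BST,IKK22}. Iterating a polynomial until it fixes the image of an
idempotent polynomial is a method of tame congruence theory \cite{HM}, and
\cite{IKKW} uses iterated commutators for a related purpose. The analysis of a
critical group through its Frattini quotient goes back to Oates and Powell
\cite{OP}, and the inclusion--exclusion in \eqref{eq:absorb} is a version of
Higman's decomposition of words; see \cite{Ne}. The blockwise computation of
conjunctions in Lemma~\ref{lem:csp} comes from \cite{IKK20,IKKW}.

\section{Preliminaries on groups and modules}\label{sec:prelim}

We write $\ul{k}:=\{1,\ldots,k\}$, and $[E]$ is $1$ if $E$ holds and $0$
otherwise. The notation $A\le_P B$ means that $A$ is many-one reducible to $B$
in polynomial time. We write $\Phi(G)$ for the Frattini subgroup and $O_p(G)$
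for the largest normal $p$-subgroup of $G$. Recall that $O_p(G)$ is the
intersection of the kernels of the simple $\FF_pG$-modules. An abelian chief
factor is a simple $\Z G$-module under $x\mapsto gxg^{-1}$. The following facts
are classical; the second one is due to Gasch\"utz.

\begin{lem}[{\cite[A.10.6, A.13.8]{DH}}]\label{lem:gasch}
Let $G\ne1$ be a finite solvable group, $F:=F(G)$ and $\Phi:=\Phi(G)$.
\begin{enumerate}
\item $F$ centralizes every chief factor of $G$.
\item There are chief factors $M_i=A_i/\Phi$ $(i\in\ul t)$ and a subgroup $L$
 with
 \[
 F/\Phi=M_1\times\cdots\times M_t,\quad LF=G,\quad L\cap F=\Phi,\quad
 \bigcap_{i=1}^t C_G(M_i)=F.
 \]
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:crt}
Let $\Gamma$ be a possibly infinite group, let $\mathcal V$ be a finite family
of finite simple $\Z\Gamma$-modules, and let $\beta:\mathcal V\to\{0,1\}$ be
constant on isomorphism classes. Then there are $u_1,\ldots,u_s\in\Gamma$ such
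that $u_1+\cdots+u_s$ acts on each $V\in\mathcal V$ as multiplication by
$\beta(V)$.
\end{lem}

\begin{proof}
The ring $\Z\Gamma/\operatorname{Ann}(V)$ is finite and primitive. It is
therefore simple, and $V$ is its only simple module. Thus nonisomorphic members
of $\mathcal V$ have distinct maximal ideals as annihilators, and the Chinese
Remainder Theorem gives an element of $\Z\Gamma$ with the required action.
Adding multiples of $\prod_V|V|$ to its coefficients makes them nonnegative.
\end{proof}

For a finite group $G$, we reserve variables $z=(z_g)_{g\in G}$. If $u$ is a
word over $G$, then $\hat u$ is the term obtained by replacing every constant
$g$ by $z_g$. An assignment to $z$ is a map $\zeta:G\to G$. The identity map is
denoted by $\iota$, so that $\hat u(\iota,b)=u(b)$.

\begin{lem}\label{lem:select}
Let $G$ be a finite group, $M$ a finite simple $\Z G$-module with kernel $C$,
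and $\varphi:(G/C)^d\to\{0,1\}$. Then there are words $u_1,\ldots,u_s$ over $G$
in $y_1,\ldots,y_d$ such that for every $b\in G^d$, the sum $\sum_k u_k(b)$
acts on $M$ as multiplication by $\varphi(b_1C,\ldots,b_dC)$.
\end{lem}

\begin{proof}
The assignment $(\iota,b)$ turns $M$ into a simple module $M_b$ over the free
group on $z$ and $y$. An isomorphism $M_b\to M_{b'}$ commutes with the action
of every $g\in G$, and it conjugates the action of $b_j$ to that of $b'_j$.
Hence it exists only if $b_jC=b'_jC$ for all $j$. Now apply
Lemma~\ref{lem:crt} and substitute $\iota$ for $z$.
\end{proof}

\begin{lem}\label{lem:tests}
Let $H\ne1$ be a finite group with $O_p(H)=1$. Then every function
$H^d\to\Z_p$ is a sum of tests over $H$.
\end{lem}

\begin{proof}
It is enough to treat the indicator function of a point $b\in H^d$. Choose
simple $\FF_pH$-modules $V_1,\ldots,V_t$ with $t\le|H|$ whose kernels
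$C_1,\ldots,C_t$ intersect trivially. Then $[y=b]=\prod_i\varphi_i(y)$, where
$\varphi_i(y):=[y\equiv b \bmod C_i]$. For fixed $i$, take words $u_k$ for
$\varphi_i$ from Lemma~\ref{lem:select}, a vector $v\in V_i$, and a linear form
$\lambda$ with $\lambda(v)=1$. In $\Z_p$ we have
\[
 \varphi_i(y)=\sum_k\lambda(u_k(y)v)
 =\sum_k\sum_{g\in H}\lambda(gv)\,[u_k(y)g^{-1}=1].
\]
Multiplying these $t$ expressions gives a linear combination of tests, and
coefficients can be replaced by repetitions.
\end{proof}

By Birkhoff's theorem, a finite group that satisfies the common laws of
finitely many finite groups is a section of a finite direct product of copies
of them \cite{Ne}. The next lemma is also classical; we include the short
proof.

\begin{lem}\label{lem:basis}
\begin{enumerate}
\item Every finite group $G\ne1$ has a critical basis. If $G$ is solvable, then
 each critical basis has a member with the same Fitting length as $G$.
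\item A finite solvable group $K$ with a minimal normal subgroup $M=C_K(M)$ is
 critical.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the sets of isomorphism types of sections of $G$ that are closed
under taking sections and whose common laws are those of $G$. Let $\mathcal S$
be a minimal such set, and let $\mathcal B$ consist of those members that are
not proper sections of other members. For $K\in\mathcal B$, the set
$\mathcal S\setminus\{K\}$ is still closed under taking sections. So it has a
common law $v_K$ that fails in $G$, and hence in $K$. The second claim follows
from Birkhoff's theorem, since a bound on the Fitting length is preserved by
direct products and sections.

(2) Otherwise $K$ is a quotient of a subdirect product $D$ of proper sections
$S_1,\ldots,S_k$ of $K$. By the Jordan--H\"older theorem, $M$ is isomorphic as
a $D$-module to a chief factor $M'$ of some $S_j$. As $M'$ is abelian, we get
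$|S_j|\ge|S_j:C_{S_j}(M')|\cdot|M'|=|K:M|\cdot|M|=|K|$, a contradiction.
\end{proof}

\section{Reducing equations over groups to counting problems and circuits}
\label{sec:upper}

In this section, we express the indicator function of an equation by tests and
by forms. The groups and the primes are fixed, and ``bounded'' means bounded in
terms of them.

\begin{lem}\label{lem:forms}
Let $S_1,\ldots,S_r$ be forms of level $i+1$, and let
$\varphi:\Z_{p_{i+1}}^r\to\Z_{p_i}$ be given by its table. Then
$\varphi(S_1,\ldots,S_r)$ is equal to a form of level $i$ of length
$2^{O(r)}(1+\sum_j|S_j|)$, which can be computed in time polynomial in this
bound.
\end{lem}

\begin{proof}
Let $q:=p_{i+1}$. For $y\in\Z_q^r$ we have
\[
 \sum_{a\in\Z_q^r}\big(\Mod_q(a\cdot y)-\Mod_q(a\cdot y-1)\big)=q^r\,[y=0],
\]
because for $y\ne0$ the function $a\mapsto a\cdot y$ takes all values equally
often. The number $q$ is invertible modulo $p_i$. Apply this identity to each
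summand of $\varphi(y)=\sum_b\varphi(b)[y-b=0]$, and substitute $S_j$ for
$y_j$.
\end{proof}

\begin{lem}\label{lem:prefix}
Let $P$ be a normal $p$-subgroup of a finite group $G$. Given a word $w$ over
$G$ and $g\in G$, one can write $[w=g]$ in polynomial time as a sum of
$\Z_p$-valued functions, each of which depends only on the cosets $uP$ of
boundedly many prefixes $u$ of $w$ and on the values of boundedly many
variables.
\end{lem}

\begin{proof}
Choose a transversal $s:G/P\to G$ with $s(P)=1$. Let $w=w_1\cdots w_\ell$, let
$u_j:=w_1\cdots w_j$, and put $a_j:=s(u_{j-1}P)\,w_j\,s(u_jP)^{-1}$. Under
every assignment, $a_j\in P$ and $w=a_1\cdots a_\ell\,s(wP)$. The augmentation
ideal $I$ of $\FF_pP$ is nilpotent, so $I^{|P|}=0$. Writing $a_j=1+(a_j-1)$, we
obtain in $\FF_pG$
\[
 w=\sum_{k<|P|}\ \sum_{j_1<\cdots<j_k}(a_{j_1}-1)\cdots(a_{j_k}-1)\,s(wP).
\]
There are polynomially many summands. Each depends on at most $2|P|$ cosets of
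prefixes and on at most $|P|$ letters. Now compare the coefficients of $g$.
\end{proof}

\begin{thm}\label{thm:tocount}
Let $G$ be a finite group with $H:=G/O_p(G)\ne1$. Then $\PolSat(G)$ and
$\coPolEqv(G)$ are polytime-reducible to $\Count_p(H)$.
\end{thm}

\begin{proof}
Since $|H|\ge2$, there are $m$ and a surjection $\nu:H^m\to G$ such that
$\nu(y_1,\ldots,y_m)$ lies in the coset $y_1$. Given a word $w$, we
parametrize each variable as $x_j=\nu(y_{j,1},\ldots,y_{j,m})$. The coset of a
prefix of $w$ is then a word over $H$ in the $y_{j,1}$, and the value of $x_j$
is a function of $m$ new variables. By Lemma~\ref{lem:prefix}, $[w=1]$ is a sum
of functions of boundedly many words over $H$. Since $O_p(H)=1$,
Lemma~\ref{lem:tests} turns it into a sum $\Sigma$ of tests. Only finitely many
functions occur, so their expansions can be fixed in advance. The required
instances are $\Sigma$ for $\PolSat(G)$ and $1-\Sigma$ for $\coPolEqv(G)$.
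\end{proof}

\begin{thm}\label{thm:tocirc}
Let $G$ have type $(p_1,\ldots,p_h)$ with $h\ge2$. Then $\PolSat(G)$ and
$\coPolEqv(G)$ are polytime-reducible to $\coEqv[p_1,\ldots,p_h]$.
\end{thm}

\begin{proof}
Neighbouring primes are distinct because the Fitting length is $h$. Identify
$G/N_{h-1}$ with $\Z_{p_h}^k$. We parametrize each variable by a surjection
$\Z_{p_h}^m\to G$ whose first $k$ arguments give the coset modulo $N_{h-1}$.
The new variables are the inputs of the circuit. We prove by downward induction
on $i$ that each input, and the coset $wN_{i-1}$ of each word $w$, is a
function of boundedly many forms of level $i$ that can be computed in
polynomial time.

For $i=h$, the coset $wN_{h-1}$ is given by $k$ affine forms. Let $i<h$. For an
input $y$, each function $[y=a]$ is a form of level $i$ by the induction
hypothesis and Lemma~\ref{lem:forms}. Next, apply Lemma~\ref{lem:prefix} to
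$G/N_{i-1}$ and $P=N_i/N_{i-1}$. It writes $[w\in gN_{i-1}]$ as a sum of
$\Z_{p_i}$-valued functions, and by the induction hypothesis each of them is a
function of boundedly many forms of level $i+1$. By Lemma~\ref{lem:forms},
$[w\in gN_{i-1}]$ is a form of level $i$. These indicator functions determine
$wN_{i-1}$, which completes the induction.

For $i=1$, we have obtained a form $S$ of level $1$ equal to $[w=1]$. The
required instances are given by $S$ and by $1-S$.
\end{proof}

\section{Terms that switch a group element on and off}\label{sec:switch}

Let $G$ be a finite solvable group and $F:=F(G)$. Let $\Gamma$ be the free
group on $z=(z_g)_{g\in G}$. Each assignment $\zeta$ extends to a homomorphism
$\pi_\zeta:\Gamma\to G$, and $\pi_\iota$ is surjective.

\begin{de}
The assignment $\zeta$ is \emph{aligned} if
$\pi_\zeta^{-1}(F)=\pi_\iota^{-1}(F)$.
\end{de}

If $\zeta$ is aligned, then comparing orders gives $\pi_\zeta(\Gamma)F=G$, and
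there is an automorphism $\sigma_\zeta$ of $G/F$ with
\begin{equation}\label{eq:sigma}
 \sigma_\zeta(\pi_\zeta(u)F)=\pi_\iota(u)F\quad\text{for all }u\in\Gamma .
\end{equation}
Of course, $\sigma_\iota$ is the identity. For a tuple $b$ over $G$, we write
$\sigma_\zeta(b)$ for the tuple with the entries $\sigma_\zeta(b_jF)$. If
$F\le C\trianglelefteq G$, we also view functions on $(G/C)^d$ as functions on
$(G/F)^d$ and on $G^d$.

\begin{pro}\label{pro:switch}
Let $M=A/B$ be a chief factor of $G$ with $A\le F$, and let $C:=C_G(M)$. There
is a term $\theta(z)$ with $\theta(\iota)\in A\setminus B$ such that for every
$d$ and every $\varphi:(G/C)^d\to\{0,1\}$, there is a term
$s_\varphi(z,y_1,\ldots,y_d)$ with the following properties for all
$b\in G^d$:
\begin{enumerate}
\item\label{it:off} If $\pi_\zeta^{-1}(F)\not\subseteq\pi_\iota^{-1}(C)$, then
 $s_\varphi(\zeta,b)=1$.
\item\label{it:on} If $\zeta$ is aligned, then
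 $s_\varphi(\zeta,b)=\theta(\zeta)^{\varphi(\sigma_\zeta(b))}$.
\end{enumerate}
\end{pro}

\begin{proof}
Fix a chief series of $G$. For each $\zeta$, its factors are
$\Z\Gamma$-modules via $\pi_\zeta$. We refine it to a series of subgroups
normalized by $\pi_\zeta(\Gamma)$ whose factors are simple
$\Z\Gamma$-modules, and we call this the \emph{$\zeta$-series}. Let $M^\iota$
be $M$, viewed as a simple $\Z\Gamma$-module via $\pi_\iota$. There are only
finitely many $\zeta$. Hence Lemma~\ref{lem:crt} gives $u_1,\ldots,u_s\in\Gamma$
whose sum acts as the identity on $M^\iota$, and as zero on every factor of
every $\zeta$-series that is not isomorphic to $M^\iota$. Let $w_1,\ldots,w_r$
be the words that Lemma~\ref{lem:select} provides for $M$ and $\varphi$. We
define the terms
\[
 f_z(x):=\prod_{k=1}^s u_k\,x\,u_k^{-1},\qquad
 \rho_{z,y}(x):=\prod_{k=1}^r \hat w_k(z,y)\,x\,\hat w_k(z,y)^{-1}.
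\]
Let $\omega:=|G|!$. Below, the exponent $\omega$ denotes iterated substitution
for $x$. The $\omega$-th iterate of any map $G\to G$ is idempotent. We choose
$a\in A\setminus B$ and put
\[
 e_z:=f_z^{\,\omega},\qquad \theta(z):=e_z(z_a),\qquad
 s_\varphi(z,y):=(e_z\circ\rho_{z,y})^{\omega}(\theta(z)).
\]
The maps $f_\zeta$ and $\rho_{\zeta,b}$ send every normal subgroup into itself,
and they preserve congruence modulo every normal subgroup. The map $f_\zeta$
also sends each member of the $\zeta$-series into itself, and it induces the
action of $\sum u_k$ on each factor. Likewise, $f_\iota$ induces the identity
on $A/B$, and therefore $\theta(\iota)\in aB$.

For item~\eqref{it:off}, take $u\in\Gamma$ with $\pi_\zeta(u)\in F$ and
$\pi_\iota(u)\notin C$. By Lemma~\ref{lem:gasch}(1), $u$ acts trivially on all
factors of the $\zeta$-series, but it acts nontrivially on $M^\iota$. So none
of these factors is isomorphic to $M^\iota$, and $f_\zeta$ maps each member of
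the $\zeta$-series into the next smaller one. Hence $e_\zeta$ is constantly
$1$, and $s_\varphi(\zeta,b)=1$.

For item~\eqref{it:on}, let $\zeta$ be aligned. Since $\pi_\zeta(\Gamma)F=G$
and $F$ centralizes the chief factors, the $\zeta$-series is the chief series.
Choose $\tilde b_j\in\Gamma$ with $\pi_\zeta(\tilde b_j)F=b_jF$. On every chief
factor, $\rho_{\zeta,b}$ induces the action of
$\sum_k\hat w_k(z,\tilde b)\in\Z\Gamma$. By the choice of the $w_k$ and by
\eqref{eq:sigma}, this element acts on $M^\iota$ as multiplication by
\[
 \beta:=\varphi(\pi_\iota(\tilde b))=\varphi(\sigma_\zeta(b)).
\]
Consequently, $\tau:=e_\zeta\circ\rho_{\zeta,b}$ induces multiplication by
$\beta$ on the factors isomorphic to $M^\iota$, and zero on all other factors.
If $\beta=0$, then $\tau^\omega$ is constantly $1$, as required.

Now assume $\beta=1$, and let $U:=e_\zeta(F)\subseteq F$. The map $e_\zeta$
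fixes $U$ pointwise, and $\tau(U)\subseteq U$. Since $a\in F$ and $\zeta$ is
aligned, we have $\pi_\zeta(z_a)\in F$, and thus $\theta(\zeta)\in U$. It
remains to show that $\tau$ is injective on $U$, for then $\tau^\omega$ fixes
$U$ pointwise and $s_\varphi(\zeta,b)=\theta(\zeta)$.

Let $R/S$ be a factor of the chief series. The elements of $F$ commute with
those of $R$ modulo $S$. Therefore both $\psi=f_\zeta$ and
$\psi=\rho_{\zeta,b}$ satisfy
\begin{equation}\label{eq:add}
 \psi(xc)\equiv\psi(x)\psi(c)\pmod S\qquad\text{for all }x\in F,\ c\in R.
\end{equation}
These maps preserve $F$, $R$ and congruence modulo $S$, so \eqref{eq:add} also
holds for their compositions. Let $x$ and $xc$ be distinct elements of $U$, and
choose $R/S$ with $c\in R\setminus S$. From \eqref{eq:add} we get
$xc=e_\zeta(xc)\equiv x\,e_\zeta(c)\pmod S$. Thus $e_\zeta$ does not induce
zero on $R/S$, which means that $R/S\cong M^\iota$. Hence $\tau$ induces the
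identity on $R/S$, and $\tau(xc)\equiv\tau(x)c\not\equiv\tau(x)\pmod S$.
\end{proof}

\section{Reducing the counting problem to identities over groups}
\label{sec:count}

In this section, $K$ is a solvable group that is not nilpotent, and $v$ is a
term that is a law of all proper sections of $K$ but not of $K$. For each
minimal normal subgroup $Z$ of $K$, the term $v$ is a law of $K/Z$, so all its
values lie in $Z$. Hence $Z$ is unique. It is an elementary abelian $p$-group
for some prime $p$, and $F:=F(K)=O_p(K)$. We put $H:=K/F$ and use the notation
of Section~\ref{sec:switch} for the group $K$.

\begin{pro}\label{pro:word}
There are a term $c(z)$, with values in $Z$ and with $c(\iota)\ne1$, and a
polynomial time algorithm that converts a sum $\Sigma=T_1+\cdots+T_k$ of tests
over $H$ into a term $W_\Sigma(z,x)$ with the following properties:
\begin{enumerate}
\item\label{it:w1} $W_\Sigma$ is a law of every group in which $v$ is a law.
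\item\label{it:w2} If $\zeta$ is not aligned, then $W_\Sigma(\zeta,b)=1$ for
 all tuples $b$ over $K$.
\item\label{it:w3} If $\zeta$ is aligned, then
 $W_\Sigma(\zeta,b)=c(\zeta)^{\Sigma(\sigma_\zeta(b))}$ for all tuples $b$
 over $K$.
\end{enumerate}
\end{pro}

\begin{proof}
Take $L$ and $M_i=A_i/\Phi$ $(i\in\ul t)$ from Lemma~\ref{lem:gasch}, and let
$C_i:=C_K(M_i)$. Let $\theta_i$ be the term of Proposition~\ref{pro:switch} for
$M_i$, and let $a_i:=\theta_i(\iota)\in A_i\setminus\Phi$. Since $LF=K$, the
group $L$ acts irreducibly on each $M_i$. Together with $\Phi\le L$, this gives
$K=\langle L,a_1,\ldots,a_t\rangle$. If one generator $a_i$ is omitted, the
others lie in the proper subgroup $L\prod_{j\ne i}A_j$.

Choose a tuple on which $v$ is not $1$, and express its entries in these
generators. This yields a substitution instance $v_1(z,\xi_1,\ldots,\xi_t)$ of
$v$ that contains $z_g$ only for $g\in L$ and satisfies
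$v_1(\iota,a_1,\ldots,a_t)\ne1$. For $J\subseteq\ul t$, let $\xi^J$ arise from
$\xi$ by replacing the entries outside $J$ by $1$. We define
\begin{equation}\label{eq:absorb}
 v_2(z,\xi):=\prod_{J\subseteq\ul t}v_1(z,\xi^J)^{(-1)^{t-|J|}}.
\end{equation}
On $K$, all factors take their values in the abelian group $Z$. If $\xi_i=1$,
then the factors for $J$ and $J\cup\{i\}$ cancel for each $J\not\ni i$. So
\begin{equation}\label{eq:vanish}
 v_2(\zeta,\xi)=1\quad\text{for all $\zeta$, whenever some }\xi_i=1.
\end{equation}
At $(\iota,a_1,\ldots,a_t)$, every factor with $J\ne\ul t$ is a value of $v$ in
a proper subgroup, and hence is $1$. Therefore
$c(z):=v_2(z,\theta_1(z),\ldots,\theta_t(z))$ satisfies $c(\iota)\ne1$.

Let $d:=|H|$. For $i\in\ul t$, let $s_i$ be the term of
Proposition~\ref{pro:switch} for $M_i$ and the indicator function of
$(1,\ldots,1)\in(K/C_i)^d$. Consider a test $T$. After adding trivial
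equations, it has the shape $u_1=\cdots=u_d=1$. We lift its constants to $K$,
write $\hat u:=(\hat u_1,\ldots,\hat u_d)$, and define
\[
 W_T(z,x):=v_2\big(z,\,s_1(z,\hat u(z,x)),\ldots,s_t(z,\hat u(z,x))\big).
\]
Finally, $W_\Sigma:=W_{T_1}\cdots W_{T_k}$. The terms $v_2$ and $s_i$ do not
depend on the input, so the construction takes polynomial time. Since
$W_\Sigma$ is a product of substitution instances of $v$ and $v^{-1}$,
item~\eqref{it:w1} holds.

For item~\eqref{it:w2}, suppose that
$\pi_\zeta^{-1}(F)\subseteq\pi_\iota^{-1}(C_i)$ for all $i$. Then
$\pi_\zeta^{-1}(F)\subseteq\pi_\iota^{-1}(F)$. The first subgroup has index at
most $|H|$ in $\Gamma$, and the second has index $|H|$. So they are equal, and
$\zeta$ is aligned. Thus, if $\zeta$ is not aligned, then some $s_i(\zeta,\cdot)$
is constantly $1$ by Proposition~\ref{pro:switch}\eqref{it:off}, and
\eqref{eq:vanish} applies.

For item~\eqref{it:w3}, let $\zeta$ be aligned. By \eqref{eq:sigma},
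$\sigma_\zeta(\hat u_j(\zeta,b)F)=u_j(\sigma_\zeta(b))$. By
Proposition~\ref{pro:switch}\eqref{it:on}, the value
$s_i(\zeta,\hat u(\zeta,b))$ is $\theta_i(\zeta)$ if all
$u_j(\sigma_\zeta(b))$ lie in $C_i/F$, and it is $1$ otherwise. As
$\bigcap_iC_i=F$, the first case occurs for all $i$ exactly when
$T(\sigma_\zeta(b))=1$. Using \eqref{eq:vanish}, we obtain
$W_T(\zeta,b)=c(\zeta)^{T(\sigma_\zeta(b))}$, and the claim follows.
\end{proof}

Since $Z$ has exponent $p$, items \eqref{it:w2} and \eqref{it:w3} show that
\begin{equation}\label{eq:law}
 W_\Sigma\text{ is a law of }K\iff\Sigma\text{ vanishes identically modulo }p.
\end{equation}
For the direction from left to right, we use $\zeta=\iota$.

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Clearly $(3)\le_P(2)$. Theorem~\ref{thm:tocount} gives $(1)\le_P(4)$ and
$(2)\le_P(4)$, and \eqref{eq:law} gives $(4)\le_P(3)$. For $(4)\le_P(1)$, let
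$\Sigma$ be a sum of $k$ tests. Its power $\Sigma^{p-1}$ is a sum of $k^{p-1}$
functions of boundedly many words. By Lemma~\ref{lem:tests}, we can write it as
a sum $\Sigma'$ of tests in polynomial time. Modulo $p$, we have
$\Sigma'=[\Sigma\ne0]$. Hence $\Sigma$ is a positive instance if and only if
the equation $W_{\Sigma'}(\iota,x)\,c(\iota)^{-1}=1$ has a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
A term fails in $G$ if and only if it fails in a member of the basis. For the
nilpotent members, we decide this in polynomial time \cite{GR,BL}, and if the
term fails in one of them, we output a fixed positive instance. Otherwise, we
output the instances that Theorem~\ref{thm:tocount} produces for
$K_1,\ldots,K_r$.

Conversely, let instances $\Sigma_1,\ldots,\Sigma_r$ be given. We apply
Proposition~\ref{pro:word} to $K_j$ with $v:=v_{K_j}$ and obtain a term $W_j$.
By item~\eqref{it:w1}, $W_j$ is a law of all other members of the basis. So it
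is a law of $G$ if and only if it is a law of $K_j$, and by \eqref{eq:law},
this holds if and only if $\Sigma_j$ is a negative instance. If the $W_j$ are
written in disjoint sets of variables, then $W_1\cdots W_r$ is a law of $G$ if
and only if every $W_j$ is. The last assertion of the theorem now follows from
Theorem~\ref{thm:critical}.
\end{proof}

\section{Reducing modular circuits to equations over groups}
\label{sec:circuits}

We now apply Proposition~\ref{pro:switch} once for each level of a circuit.

\begin{pro}\label{pro:chain}
Let $G$ be a finite solvable group of Fitting length $h\ge2$. There are primes
$p_1,\ldots,p_h$ with $p_i\ne p_{i+1}$ such that $p_1$ divides $|F(G)|$ and
$\coEqv[p_1,\ldots,p_h]$ is polytime-reducible to $\PolSat(G)$ and to
$\Count_{p_1}(G/F(G))$. If $G$ has a type, then this type is
$(p_1,\ldots,p_h)$.
\end{pro}

\begin{proof}
We construct quotients $G=G_0,G_1,\ldots,G_{h-1}$, where $G_i$ has Fitting
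length $h-i$. By Lemma~\ref{lem:gasch}(2), $G_{i-1}/F(G_{i-1})$ is a subdirect
product of groups $G_{i-1}/C_{G_{i-1}}(M)$ with chief factors $M$ below
$F(G_{i-1})$. For one of these factors, say $M_i$, the group
$G_i:=G_{i-1}/C_{G_{i-1}}(M_i)$ has Fitting length $h-i$. Let $p_i$ be the
prime dividing $|M_i|$. The group $G_{h-1}$ is nilpotent and nontrivial, so it
has a quotient $\Z_{p_h}$ of prime order. Let $\chi:G\to\Z_{p_h}$ be the
resulting epimorphism. For $1\le i<h$, the group $G_i$ acts faithfully and
irreducibly on $M_i$, and thus $O_{p_i}(G_i)=1$. Since $p_{i+1}$ divides
$|F(G_i)|$, we get $p_{i+1}\ne p_i$.

Let $D_i$ be the kernel of $G\to G_{i-1}$ for $i<h$, and let $D_h:=\ker\chi$.
By downward induction on $i$, we convert each form $S$ of level $i$ in
polynomial time into a word $w_S$ over $G$ such that
\begin{equation}\label{eq:wS}
 w_S(b)\in D_i\iff S(\chi(b_1),\ldots,\chi(b_n))=0 .
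\end{equation}
For $i=h$ and $S=a_0+\sum a_jx_j$, we take $w_S:=g\prod x_j^{a_j}$ with
$\chi(g)=a_0$. Let $i<h$. The subgroup $D_{i+1}$ contains the kernel of
$G\to G_i$, so its indicator function $\varphi$ is a function on $G_i$. We
apply Proposition~\ref{pro:switch} to $G_{i-1}$, $M_i$ and $\varphi$, with
$\zeta=\iota$. The order of $\theta(\iota)$ is divisible by $p_i$. Hence a
suitable power of $s_\varphi(\iota,y)$, with its constants lifted to $G$, is a
word $s(y)$ whose value in $G_{i-1}$ is $c_i^{\varphi(y)}$ for a fixed element
$c_i$ of order $p_i$. For $S=\sum_k\Mod_{p_{i+1}}(S_k)$, we put
$w_S:=\prod_k s(w_{S_k})$. Its value in $G_{i-1}$ is
$c_i^{S(\chi(b))}$, which proves \eqref{eq:wS}.

Now let $S=\sum_k\Mod_{p_2}(S_k)$ be of level $1$. Since $F(G)\le D_2$, we have
\[
 S(\chi(b))=\sum_k\ \sum_{g\in D_2/F(G)}[w_{S_k}(b)\,g^{-1}=1\text{ in }G/F(G)].
\]
This is the reduction to $\Count_{p_1}(G/F(G))$. Next, $S^{p_1-1}$ is a sum of
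polynomially many functions of at most $p_1-1$ forms of level $2$. By
Lemma~\ref{lem:forms}, it is a form $S'$ of level $1$. Then $S$ is nonzero
somewhere if and only if $w_{S'}c_1^{-1}=1$ has a solution in $G$.

Finally, suppose that $G$ has type $(q_1,\ldots,q_h)$, with the series $(N_j)$.
The factor $M_1$ is isomorphic to a chief factor between $N_{j-1}$ and $N_j$
for some $j$, and so it is centralized by $N_j$. Hence $G_1$ is a quotient of
$G/N_j$, whose Fitting length is at most $h-j$. This forces $j=1$. Thus
$p_1=q_1$, and $G_1$ has type $(q_2,\ldots,q_h)$. Repeating the argument gives
$p_i=q_i$ for all $i<h$ and shows that $G_{h-1}$ is a $q_h$-group. Therefore
$p_h=q_h$.
\end{proof}

\begin{thm}\label{thm:fromcirc}
Let $G$ be a finite solvable group of Fitting length $h\ge2$, and let $\Pi$ be
one of $\PolSat(G)$, $\coPolEqv(G)$ and $\coTermEqv(G)$. Then
$\coEqv[p_1,\ldots,p_h]\le_P\Pi$ for some primes with $p_i\ne p_{i+1}$. If $G$
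has a type, then this holds for the primes of that type.
\end{thm}

\begin{proof}
For $\PolSat(G)$, this is Proposition~\ref{pro:chain}. For the other two
problems, Lemma~\ref{lem:basis} provides a member $K$ of a critical basis of
$G$ that has Fitting length $h$. Proposition~\ref{pro:chain}, applied to $K$,
and Theorem~\ref{thm:all} yield
\[
 \coEqv[p_1,\ldots,p_h]\le_P\Count_{p_1}(K/F(K))
 \le_P\coTermEqv(G)\le_P\coPolEqv(G).
\]
If $G$ has a type, then its series induces one on the section $K$, so $K$ has
the same type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Theorem~\ref{thm:tocirc} gives $(1)\le_P(4)$ and $(2)\le_P(4)$, and
$(3)\le_P(2)$ is trivial. By Theorem~\ref{thm:fromcirc}, problem (4) reduces to
each of the other three.
\end{proof}

\section{Reduction from the clique problem}\label{sec:clique}

A form of level $h-1$ can compute any function of $b$ inputs with length
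$2^{O(b)}$. In the earlier reductions from $3$-\textsc{Sat}, such a function
checks a group of clauses. For the clique problem, we let it look up an entry
of the adjacency matrix.

\begin{lem}\label{lem:csp}
Let $h\ge3$, and let $p_1,\ldots,p_h$ be primes with $p_i\ne p_{i+1}$. Suppose
that at most $s^{h-2}$ constraints on Boolean variables are given, each by a
truth table in at most $b$ variables. In time $2^{O(b+s)}$, one can compute a
form of level $1$ that is nonzero somewhere if and only if the constraints have
a common solution.
\end{lem}

\begin{proof}
We represent each Boolean variable as $[x\ne0]$ with an input $x\in\Z_{p_h}$.
By Lemma~\ref{lem:forms}, each constraint is a $\{0,1\}$-valued form of level
$h-1$ and length $2^{O(b)}$. By the same lemma, the conjunction of at most $s$
forms of level $i+1$ with values in $\{0,1\}$ is a $\{0,1\}$-valued form of
level $i$, and this step multiplies the maximal length by $2^{O(s)}$. We
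combine the constraints in groups of at most $s$. After $h-2$ rounds, a single
form of level $1$ remains, and it computes the conjunction of all constraints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Theorem~\ref{thm:fromcirc}, it suffices to reduce to
$\coEqv[p_1,\ldots,p_h]$ for fixed primes with distinct neighbours.

For item (1), take a graph without loops on $n\ge2$ vertices, and let $k\ge2$.
We use $k$ blocks of $\lceil\log_2n\rceil$ Boolean variables. For each pair of
blocks, one constraint states that they encode two adjacent vertices. These
$\binom k2$ constraints have a common solution if and only if the graph
contains a $k$-clique. Lemma~\ref{lem:csp} applies with
$b=2\lceil\log_2n\rceil$ and $s=\lceil k^{2/(h-2)}\rceil$, and it gives the
stated time bound. If $\Pi\in\mathrm P$, then the $k$-clique problem can be
solved in time $2^{O(k^2)}n^{O(1)}$. This problem is $\mathrm W[1]$-complete
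\cite{DF}, so $\mathrm{FPT}=\mathrm W[1]$.

For item (2), let $s:=\lceil m^{1/(h-1)}\rceil$. We divide the clauses into at
most $s^{h-2}$ groups of at most $s$ clauses. Each group is a constraint in at
most $b=3s$ variables, and Lemma~\ref{lem:csp} completes the proof.
\end{proof}

\end{document}
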